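\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Frame}[1]{\par\medskip\noindent\framebox[\textwidth]{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\begin{document}
\title{Prompt Scheduling with Arbitrary Private Costs of Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfish jobs arrive online at unrelated machines, and each has a private, arbitrary, nondecreasing cost of delay. We give an anonymous menu of prices that tells every job its completion time on arrival. With speed $1+\eps$, the social cost is at most that of any offline schedule whose flow times are stretched by a logarithmic factor, up to a small additive term. The stretch is asymptotically optimal, including its dependence on $\eps$. For weighted flow time we obtain the optimal logarithmic competitive ratio for every fixed $\eps>0$, independent of the numbers of jobs and machines.
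\end{abstract}

\section{Introduction}

A customer who submits a job wants to be told at once when it will be ready. The provider knows neither how urgent this customer is nor who will come next. Eden, Feldman, Fiat and Taub~\cite{EFFT} showed that such \emph{prompt} answers can be given by an anonymous menu: each arriving job sees a list of options and takes the one it likes best. On identical machines, their menus approximate the sum of weighted completion times within logarithmic or polylogarithmic factors.

Completion times, however, are counted from the moment that the system starts. A job that arrives after one year, and then waits for a second year, has only doubled its completion time. What an agent experiences is her \emph{flow time}, the time from arrival to completion, and a guarantee on completion times says little about it. Flow time is also much harder to control. A scheduler that leaves half of its capacity unused loses a factor of two in completion times, but its queues may grow without bound.

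Nor is a single weight enough to describe an agent. One agent has a deadline, another has a cost that grows quadratically, and a third would prefer to leave if service is slow. Some jobs run well only on particular machines. This paper asks whether one menu can serve all such agents promptly, with a guarantee on the time that they wait.

We show that it can. Job $j$ has a private processing time on each machine and a private nondecreasing function $g_j$, which maps its flow time $F_j$ to a cost. A menu entry $(i,p,L,\pi)$ offers $p$ units of work on machine $i$, delivered $L$ time units from now, at price $\pi$. The machines have speed $1+\eps$ and may preempt. The mechanism never asks for a job's type, and it keeps every promise whatever the jobs choose.

With arbitrary costs there is no finite competitive ratio, because one missed deadline may cost $\infty$. We therefore measure the loss in time. Take any offline schedule on unit speed machines, with preemption and migration, and let $F^*_j$ be its flow times. Our main result (Theorem~\ref{thm:main}) is that
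\begin{equation}\label{eq:main}
\sum_j g_j(F_j)\ \le\ \sum_j g_j(c\,F^*_j)+\delta n,
\qquad c=O\!\left(\frac{\log (N/\eps)}{\eps^2}\right).
\end{equation}
Here $n$ is the number of jobs, $\delta>0$ is a unit of money that the designer chooses, and $N$ is an upper bound on the right hand side, counted in this unit. We call $c$ the \emph{stretch}. A second menu needs no knowledge of $N$ and loses only a further factor of $O((\log\log (N/\eps))^2)$.

We complement this result as follows.
\begin{enumerate}
\item The stretch is optimal. Every online algorithm that fixes a job's machine on arrival needs stretch $\Omega(\log N/\eps^2)$, even if it is randomized and sees the true types.
\item For weighted flow time, $g_j(x)=w_jx$, the competitive ratio is $O(\log (2D)\log(2/\eps)/\eps)$, where the densities (weight over processing time) lie in a known range of ratio $D$. This is optimal up to the factor $\log(2/\eps)$, already on one machine. Costs of polynomial growth, which may differ from job to job, are covered by Corollary~\ref{cor:poly}.
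\item For completion times, the same prices can be attached to uninterrupted intervals on unit speed machines, as in~\cite{EFFT}. The result is the optimal ratio $O(\log (2D))$ for weighted completion time on unrelated machines.
\item For flow time, one can promise when a job will be ready but not when it will run. An algorithm that reserves the processing slots on arrival has a polynomial competitive ratio at every constant speed.
\end{enumerate}
Table~\ref{tab:results} lists the bounds.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Cost & Fixed on arrival & Speed & Measure & Upper bound & Lower bound\\ \hline
$g_j(F_j)$ & machine, due date & $1+\eps$ & stretch & $O(\eps^{-2}\log (N/\eps))$ & $\Omega(\eps^{-2}\log N)$\\ \hline
$w_jF_j$ & machine, due date & $1+\eps$ & ratio & $O(\eps^{-1}\log\frac2\eps\,\log 2D)$ & $\Omega(\eps^{-1}\log D)$\\ \hline
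$w_jC_j$ & machine, interval & $1$ & ratio & $O(\log 2D)$ & $\Omega(\log D)$ \cite{EFFT}\\ \hline
$w_jF_j$ & processing slots & $s$ & ratio & -- & $\Omega(D^{1/(4s)}/s)$\\ \hline
\end{tabular}
\caption{The upper bounds are deterministic anonymous menus for unrelated machines. The lower bounds allow randomization and ignore incentives. $C_j$ is the completion time. The first two lower bounds assume that $N$ and $D$ exceed a fixed power of $2/\eps$, and the first assumes $\eps\le1/8$.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Two papers are closest to this one. For completion times on identical machines, Eden et al.~\cite{EFFT} obtain the ratio $\Theta(\log P_{\max})$ for unit weights, and $O((\log n+\log P_{\max})\log B_{\max})$ in general, where $P_{\max}$ is the largest size and $B_{\max}$ is a known bound on the weights. They need no advance bound on the sizes. Bansal, Chan and Pruhs~\cite{BCP} study the quotation of due dates on one machine, without incentives. They give a $(1+\eps)$-speed $O(\log P_{\max}/\eps)$-competitive algorithm for the total quoted lead time, extend it to weights, and show that it is essentially optimal. Our form of promise is theirs. We are not aware of an earlier prompt truthful mechanism with a logarithmic guarantee for weighted flow time, even on one machine.

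Without promises or incentives, speed augmentation~\cite{KP} gives a constant ratio for weighted flow time on unrelated machines~\cite{CGKM,AGK}. Arbitrary job-dependent costs were studied offline by Bansal and Pruhs~\cite{BP}. Online results cover multiples of one common function~\cite{IMP} and job-dependent concave functions~\cite{ALT}, both on one machine, and convex functions on unrelated machines with guarantees that depend on their curvature~\cite{Ete}. Anand et al.~\cite{ABFGK} prove $\Omega(\log m)$ lower bounds on $m$ unrelated machines, for maximum flow time with immediate dispatch and for maximum weighted flow time. Section~\ref{sec:lb} obtains the additional factor $\eps^{-2}$ when immediate dispatch and jobs of different urgency are combined.

Selfish jobs that choose a machine, with no promise of a completion time, appear in~\cite{HMU,IK}. Posted prices approximate the makespan~\cite{FFR} and the maximum flow time~\cite{IMPS} on related machines. The $\Omega(m)$ lower bound of~\cite{FFR} for unrelated machines concerns one price per machine, whereas our prices depend on the amount of work and on the lead time. When the goal is to maximize the value of jobs that meet their deadlines, commitment on arrival admits no bounded ratio~\cite{CEMSS}, and the truthful mechanisms of Azar et al.~\cite{AKLMNY} commit later. Like them, we hold a finished job until its due date.

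Several of our tools are standard. Exponential prices come from online routing and load balancing~\cite{AAP,AAFPW}, and were used as posted prices in~\cite{AAM}. Our counters are leaky buckets~\cite{Cruz}. Congestion penalties that fade with time appear in adversarial source routing~\cite{AFGZ} and in Neely's virtual queue method~\cite{Neely}, where the benchmark has one fixed window length. Charging the benchmark the prices in force when it runs a job is dual fitting in the style of~\cite{AGK}. In our problem every job has its own unknown time scale, and all the scales must share the same $\eps$ of extra speed.

\section{The Model}

There are $m$ machines and $n$ jobs, with release times $0\le r_1\le\dots\le r_n$. Jobs that arrive together act in index order. Job $j$ needs $p_{ij}\in[1,\infty]$ units of work if it runs on machine $i$, and this is finite for some $i$. Its \emph{delay cost} is a nondecreasing function $g_j:[0,\infty)\to[0,\infty]$. We write $g_j(\infty)$ for its limit, the cost of never being served. The numbers $p_{ij}$ and the function $g_j$ are private. A machine of speed $s$ does $s$ units of work per unit of time. Throughout, $0<\eps\le1$.

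\subsection{Menus of due dates}

On arrival, job $j$ buys one entry of a menu that depends only on the time and on earlier purchases. The entry $(i,p,L,\pi)$ obliges machine $i$ to do $p$ units of work for the job, possibly with preemption, by the \emph{due date} $r_j+L$. The result is delivered on the due date, so the flow time $F_j$ equals the \emph{lead time} $L$. The job's total cost is $g_j(L)+\pi$ if $p\ge p_{ij}$, and $\infty$ otherwise. Every menu also has a free \emph{null entry}, with no work and $L=\infty$.

Later events cannot affect a job, so buying an entry of least total cost is a dominant strategy. We assume that jobs do so, with ties broken arbitrarily. Let $\Pi_j$ be the payment of job $j$. Payments are transfers, and the \emph{social cost} is $\sum_j g_j(F_j)$.

\subsection{The benchmark}

A \emph{benchmark} is any offline schedule on unit speed machines. It runs job $j$ on machine $i$ at a measurable rate $y_{ij}(t)\ge0$, where
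\[
\sum_j y_{ij}(t)\le1\qquad\text{and}\qquad\sum_i y_{ij}(t)\le 1 .
\]
The rate is zero if $p_{ij}=\infty$ or $t\notin[r_j,r_j+F^*_j]$. A served job has $1\le F_j^*<\infty$ and $\sum_i\int y_{ij}(t)\,dt/p_{ij}=1$. An unserved job has $F^*_j=\infty$. Competitive ratios compare the (expected) social cost with the least cost of a benchmark. Lower bounds for randomized algorithms use an oblivious adversary.

\section{A Dynamic Menu for Arbitrary Delay Costs}\label{sec:menu}

Section~\ref{sec:warm} discusses two menus that fail. Section~\ref{sec:counters} defines the counters that keep our promises feasible, and Section~\ref{sec:prices} derives prices from them. Section~\ref{sec:analysis} proves~\eqref{eq:main}.

\subsection{Warmup: two menus that fail}\label{sec:warm}

The first offers, for free, every promise that can still be kept. Suppose that $k$ unit jobs of weight $1$ arrive together at one machine, followed by a unit job of weight $k^2$. The light jobs take the early due dates and the heavy job waits $\Omega(k)$. The cost is $\Omega(k^3)$, and the optimum is $O(k^2)$. So early due dates should become expensive before they run out.

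The second sells individual time slots, at prices that rise with demand. This fails however the prices are set (Appendix~\ref{app:slots}). A steady stream of large jobs must be allowed to reserve a constant fraction of the near future. A stream of much smaller and more urgent jobs then finds this fraction gone, and the argument repeats at the next scale.

Our menu reserves no slots. It controls the \emph{rate} at which promises are sold, on all time scales at once.

\subsection{The counters}\label{sec:counters}

Fix $\gamma\in(0,1]$ and $\kappa>0$, and let $\sigma=1+\gamma$. The main case is $\gamma=\kappa=\eps/3$. The finite lead times on offer are $1,2,4,\dots$, and we call these numbers \emph{levels}.

For each machine $i$ and level $M$ there is a counter $Q_{i,M}$, initially zero. A purchase of $p$ units of work on machine $i$ with lead time $L$ adds $p$ to $Q_{i,M}$ for \emph{every} $M\ge L$. Between purchases, every positive counter falls at rate $\sigma$. The \emph{load} of the counter is
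\[
x_{i,M}(t)=\frac{Q_{i,M}(t)}{\kappa M},
\]
where values at time $t$ are taken after all purchases at that time. The counters serve only to define the menu. Each machine runs its unfinished job of earliest due date.

\begin{lemma}\label{lem:feasible}
If no load ever exceeds $1$, then machines of speed $\sigma+2\kappa$ meet all due dates.
\end{lemma}
\begin{proof}
Fix a machine. During a time interval of length $\ell$, the work sold with lead time at most $M$ is at most $\sigma\ell+\kappa M$. Indeed, all of it is added to the counter of level $M$, which loses at most $\sigma\ell$ and never exceeds $\kappa M$.

Now consider the purchases made at or after time $a$ with due date at most $b$. Put a purchase made at time $t$ in group $M$ if $M\le b-t<2M$. Its lead time is a power of two that is at most $b-t$, and so is at most $M$. The groups occupy disjoint subintervals of $[a,b]$, and only groups with $M\le b-a$ are nonempty. Their total work is therefore at most
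\[
\sigma(b-a)+\kappa\sum_{M\le b-a}M\ \le\ (\sigma+2\kappa)(b-a).
\]
Suppose that a due date $b$ is missed. Let $a$ be the earliest time such that the machine works throughout $[a,b]$ on jobs due by $b$. These jobs and the late job were all purchased at or after $a$, and their total work exceeds $(\sigma+2\kappa)(b-a)$. This is a contradiction.
\end{proof}

\subsection{The menu}\label{sec:prices}

A \emph{tariff} is a continuous, strictly increasing function $u:[0,1)\to[0,\infty)$ that has $u(0)=0$ and is Lipschitz near $0$. Given a tariff and positive coefficients $\lambda_M=O(M)$, define
\[
\varphi(x)=\bigl(e^{u(x)}-1\bigr)^2,\qquad
\beta_{i,M}(t)=\lambda_M\,\varphi(x_{i,M}(t)),\qquad
\beta_i(t)=\sum_M\beta_{i,M}(t).
\]
The number $\beta_{i,M}(t)$ is the current price per unit added to the counter. The square makes a lightly loaded counter very cheap. In Section~\ref{sec:flow}, this removes all dependence on $n$ and $m$.

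\Frame{
When a job arrives, let $Q_{i,M}$ be the current counters.
\begin{itemize}
\item Offer $p$ units of work on machine $i$ with lead time $L$ whenever $Q_{i,M}+p<\kappa M$ for all levels $M\ge L$.
\item Charge for this entry
\[
\pi(i,p,L)=\sum_{M\ge L}\pi_M(i,p),\qquad\text{where}\quad
\pi_M(i,p)=\int_{Q_{i,M}}^{Q_{i,M}+p}\lambda_M\,\varphi\Bigl(\frac{q}{\kappa M}\Bigr)\,dq .
\]
\item Update the counters according to the entry that the job buys.
\end{itemize}
}

By Lemma~\ref{lem:feasible}, speed $1+\gamma+2\kappa$ keeps every promise, whatever the jobs buy. In the main case this speed is $1+\eps$.

For fixed $p$ and a fixed history we have $\pi_M(i,p)=O(1/M)$. So prices are finite and tend to zero as $L\to\infty$. They also increase with $p$, so it suffices for job $j$ to consider $p=p_{ij}$. As $L\to\infty$, its total cost tends to that of the null entry. Hence a best entry exists.

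The next two lemmas hold for any finite sequence of purchases, after which the counters drain to zero. Let $R$ be the total payment. For a job $j$ that the benchmark serves, let $\mu_j$ be the probability measure on pairs $(i,t)$ with density $y_{ij}(t)/p_{ij}$. Define the \emph{bill} $B_j$ as the cost of the job's benchmark processing at the prices $\beta_i(t)$. Then
\begin{equation}\label{eq:mu}
B_j=\sum_i\int y_{ij}(t)\beta_i(t)\,dt=\E_{\mu_j}[\,p_{ij}\beta_i(t)\,],
\qquad
\E_{\mu_j}[\,p_{ij}\,]=\sum_i\int y_{ij}(t)\,dt\le F^*_j .
\end{equation}
For an unserved job let $B_j=0$.

\begin{lemma}\label{lem:revenue}
$\sum_jB_j\le R/\sigma$. Moreover, if a counter of level $M$ ever has load at least $x$, then $R\ge\kappa M\lambda_M\int_0^x\varphi$.
\end{lemma}
\begin{proof}
Give the counter $Q_{i,M}$ the potential $\int_0^{Q_{i,M}}\lambda_M\varphi(q/(\kappa M))\,dq$. A purchase that raises the counter raises this potential by exactly the charge $\pi_M$. So the potential never exceeds $R$, which is the second claim.

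Between purchases the potential falls at rate $\sigma\beta_{i,M}(t)$. This is also true of an empty counter, since $\varphi(0)=0$. The potential starts and ends at zero, so the charges for this counter add up to $\sigma\int\beta_{i,M}(t)\,dt$. Summing over the counters gives $R=\sigma\sum_i\int\beta_i(t)\,dt$. The first claim follows from $\sum_jy_{ij}(t)\le1$.
\end{proof}

At levels well above $F_j^*$, prices cannot fall much between the arrival of job $j$ and its processing in the benchmark.

\begin{lemma}\label{lem:slow}
Let $u$ be $\eta$-Lipschitz on $[0,x_0]$, where $x_0<1$. Fix a job $j$ with $F_j^*<\infty$, a machine $i$ with $p=p_{ij}<\infty$, a time $t\in[r_j,r_j+F_j^*]$, and a level $M$. Suppose that adding $p$ to the counter $Q_{i,M}$ that job $j$ sees would leave its load at most $x_0$. Put
\[
a_M=\frac{\eta\,(p+\sigma F_j^*)}{\kappa M}.
\]
Then for every $b>0$, the menu shown to job $j$ satisfies
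\[
\pi_M(i,p)\ \le\ e^{2a_M+b}\;p\,\Bigl(\beta_{i,M}(t)+\frac{\lambda_Ma_M^2}{b}\Bigr).
\]
\end{lemma}
\begin{proof}
Write $a=a_M$ and $x=x_{i,M}(t)$, and let $x'\le x_0$ be the load that would result from adding $p$ at the job's arrival. From then until time $t$, the counter loses at most $\sigma F_j^*$. So $x'\le x+a/\eta$, and hence $u(x')\le u(x)+a$. (This is trivial if $x'\le x$, and otherwise both points lie in $[0,x_0]$.) Therefore
\[
\sqrt{\varphi(x')}\le e^{a}e^{u(x)}-1=e^a\bigl(\sqrt{\varphi(x)}+1-e^{-a}\bigr)\le e^a\bigl(\sqrt{\varphi(x)}+a\bigr).
\]
By Cauchy--Schwarz, $(\sqrt{\varphi(x)}+a)^2\le(1+b)(\varphi(x)+a^2/b)$. The lemma follows from $1+b\le e^b$ and $\pi_M(i,p)\le p\lambda_M\varphi(x')$.
\end{proof}

\subsection{Analysis}\label{sec:analysis}

Fix $\delta>0$ and $N\ge1$, and set
\[
\rho=\frac{\gamma}{12},\qquad \lambda_M=\frac{\delta\rho}{\kappa M},\qquad U=\ln\frac{4000N}{\gamma^2}>8 .
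\]
We assume that the tariff has $u(x_0)=U$ for some $x_0<1$, and is $\eta$-Lipschitz on $[0,x_0]$ for some $\eta\le e^U$. Necessarily $\eta>8$. We use two such tariffs.
\begin{itemize}
\item The \emph{linear tariff} $u(x)=2Ux$ has $\eta=2U$.
\item The \emph{barrier tariff} $u(x)=e^{1/(1-x)}-e$ does not depend on $N$. It satisfies $u'=(u+e)\ln^2(u+e)$, so $\eta=(U+e)\ln^2(U+e)$.
\end{itemize}
Define $x_1$ by $u(x_1)=U-1$, and note that $x_1+1/\eta\le x_0$. The stretch will be
\[
c=\max\Bigl\{1,\ \frac{48\eta}{\kappa\gamma}\Bigr\}.
\]

We first show that while the loads are low, a job can buy its stretched benchmark flow time for little more than its bill.

\begin{lemma}\label{lem:offer}
Suppose that $F^*_j<\infty$ and that all loads seen by job $j$ are at most $x_1$. Then its menu has an entry with $p_{ij}$ units of work on some machine $i$, lead time $L\in(cF_j^*/2,\ cF_j^*]$, and price at most $(1+\gamma/2)B_j+\delta$.
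\end{lemma}
\begin{proof}
For a pair $(i,t)$ drawn from $\mu_j$, let $z=\rho\,p_{ij}/F_j^*$. By~\eqref{eq:mu},
\[
\E\bigl[(1-z)\mathbf 1_{z<1}\bigr]\ge1-\rho
\qquad\text{and}\qquad
\E\bigl[p_{ij}\beta_i(t)\mathbf 1_{z<1}\bigr]\le B_j .
\]
So there is a machine $i$, with $p=p_{ij}$, and a time $t\in[r_j,r_j+F_j^*]$ such that
\begin{equation}\label{eq:pair}
z<1\qquad\text{and}\qquad p\,\beta_i(t)\le\frac{1-z}{1-\rho}\,B_j .
\end{equation}
Let $L$ be the largest level that is at most $cF_j^*$. Then $L>cF_j^*/2$, and so $\eta/(\kappa L)\le\rho/(2F_j^*)$. As $\sigma\le2$, every level $M\ge L$ satisfies
\[
\frac{p}{\kappa M}\le\frac{z}{2\eta}<\frac1{2\eta}
\qquad\text{and}\qquad
a_M\le\frac z2+\rho<1 .
\]
By the first inequality, adding $p$ leaves the loads below $x_0$. Thus the entry is offered, and Lemma~\ref{lem:slow} applies. With $b=\rho$ it gives
\[
\pi(i,p,L)\ \le\ e^{z+3\rho}\,p\,\beta_i(t)+e^{z+3\rho}\sum_{M\ge L}\frac{\delta p}{\kappa M}.
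\]
The second term is at most $e^{5/4}\delta/\eta\le\delta$. By~\eqref{eq:pair} and $e^z(1-z)\le1$, the first term is at most
\[
\frac{e^{3\rho}}{1-\rho}\,B_j\le\frac{B_j}{1-4\rho}=\frac{B_j}{1-\gamma/3}\le\Bigl(1+\frac\gamma2\Bigr)B_j .\qedhere
\]
\end{proof}

Conversely, a load can become high only after the jobs have paid a great deal.

\begin{lemma}\label{lem:low}
If $R\le4\delta N/\gamma$, then no load ever exceeds $x_1$.
\end{lemma}
\begin{proof}
We have $x_1\ge1/\eta$. On $[x_1-1/\eta,\,x_1]$ the tariff is at least $U-2$, so $\varphi\ge(e^{U-2}-1)^2\ge e^{2U}/64$ there. If a load exceeds $x_1$, then by Lemma~\ref{lem:revenue} and $\eta\le e^U$,
\[
R\ \ge\ \delta\rho\int_0^{x_1}\varphi\ \ge\ \frac{\delta\rho\,e^{U}}{64}\ =\ \frac{4000}{768}\cdot\frac{\delta N}{\gamma}\ >\ \frac{4\delta N}{\gamma}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\delta>0$ and $N\ge1$. There is a deterministic anonymous menu for unrelated machines with the following guarantee. For every input and every benchmark with $\sum_jg_j(cF_j^*)+\delta n\le\delta N$,
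\[
\sum_jg_j(F_j)\ \le\ \sum_jg_j(cF_j^*)+\delta n .
\]
The speed and the stretch $c$ can be any of the following.
\begin{enumerate}
\item[(a)] Speed $1+\eps$ and $c=O(\eps^{-2}\log(2N/\eps))$.
\item[(b)] Speed $1+\eps$ and $c=O\bigl(\eps^{-2}\log(4N/\eps)\,(\log\log(4N/\eps))^2\bigr)$. In this case one menu, which depends only on $\eps$ and $\delta$, works for all $N$.
\item[(c)] Speed $O(\log 2N)$ and $c=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G=\sum_jg_j(cF_j^*)$. We show by induction on $k$ that in the run on the first $k$ jobs, no load exceeds $x_1$ and the social cost is at most $G+\delta n$. This is clear for $k=0$.

Consider the run on the first $k\ge1$ jobs, and define $R$ and the bills from this run. By the induction hypothesis, every job $j\le k$ sees loads of at most $x_1$. It could buy the entry of Lemma~\ref{lem:offer}, or the null entry if $F_j^*=\infty$. Hence
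\begin{equation}\label{eq:rational}
g_j(F_j)+\Pi_j\ \le\ g_j(cF_j^*)+\Bigl(1+\frac\gamma2\Bigr)B_j+\delta .
\end{equation}
By Lemma~\ref{lem:revenue},
\[
\Bigl(1+\frac\gamma2\Bigr)\sum_{j\le k}B_j\le\frac{1+\gamma/2}{1+\gamma}\,R\le\Bigl(1-\frac\gamma4\Bigr)R .
\]
Sum~\eqref{eq:rational} over $j\le k$. The payments add up to $R$, which is finite, so
\[
\sum_{j\le k}g_j(F_j)+\frac\gamma4R\ \le\ G+\delta n\ \le\ \delta N .
\]
This bounds the social cost. It also gives $R\le4\delta N/\gamma$, and Lemma~\ref{lem:low} completes the induction.

For (a), take $\gamma=\kappa=\eps/3$ and the linear tariff, so that $c=864U/\eps^2$. For (b), take the same $\gamma$ and $\kappa$ with the barrier tariff. For (c), take $\gamma=1$, $\kappa=96U$ and the linear tariff.
\end{proof}

When costs grow polynomially, stretch turns into an ordinary competitive ratio. The next corollary includes the weighted $\ell_k$ norms of flow time, but the jobs need not have costs of the same shape.

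\begin{corollary}\label{cor:poly}
Let $k,V\ge1$. There is a menu with speed $1+\eps$ that has the following guarantee. If $g_j(1)\ge1$ and $g_j(yx)\le y^kg_j(x)$ for all $j$ and all $x,y\ge1$, then for every benchmark of cost at most $V$,
\[
\Bigl(\sum_jg_j(F_j)\Bigr)^{1/k}\le O\Bigl(\frac{k\log(2kV/\eps)}{\eps^2}\Bigr)\Bigl(\sum_jg_j(F^*_j)\Bigr)^{1/k}.
\]
\end{corollary}
\begin{proof}
Let $\bar c=Ck\eps^{-2}\ln(2kV/\eps)$, and use Theorem~\ref{thm:main}(a) with $\delta=1$ and $N=2\bar c^{\,k}V$. Its stretch is $c=O(k\eps^{-2}(\ln C+\ln(2kV/\eps)))$, which is at most $\bar c$ for a large enough absolute constant $C$. Since $n\le\sum_jg_j(F_j^*)$, we have $\sum_jg_j(cF_j^*)+n\le2\bar c^{\,k}\sum_jg_j(F_j^*)\le N$. So the theorem applies and gives the claim.
\end{proof}

\section{Lower Bound on the Stretch of any Prompt Online Algorithm}\label{sec:lb}

In this section, job $j$ has a size $p_j$ and can run on only one or two specified machines. Its cost is $0$ up to flow time $cp_j$ and $\infty$ afterwards. The benchmark starts every job on arrival, so $\sum_jg_j(cF_j^*)=0$. In all our lower bounds we allow sizes below $1$, which a change of time unit removes.

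The input has two stages, and each contributes a factor $1/\eps$. The first pairs up equally loaded machines, a familiar step in lower bounds for load balancing (cf.~\cite{ANR,ABFGK}), and builds a backlog of order $(\log m)/\eps$. The second leaves only speed $\eps$ for clearing this backlog.

Let $\eps\le1/8$ and $m\ge\eps^{-4}$. Put $h=(\ln m)/(16\eps)$, so that $h\ge4$. Fix a deterministic algorithm that assigns every job on arrival to a machine on which it can run. The \emph{score} $S_i(t)$ is the number of jobs assigned to machine $i$ before time $t$, minus $t$.

\Frame{
For $t=0,1,2,\dots$:
\begin{itemize}
\item If $S_i(t)-\eps t>h$ for some machine $i$, stop.
\item Form as many disjoint pairs of machines with equal scores as possible.
\item For each pair, release a unit job that can run on either machine. Then release a unit job that can run only on the machine that received the first job.
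\item For each unpaired machine, release a unit job that can run only there.
\end{itemize}
}

The benchmark gives every machine one job per round. For the algorithm, one score in each pair rises by $1$ and the other falls by $1$. Unpaired scores do not change.

\begin{lemma}\label{lem:stop}
The sequence stops at some time $t\le m$.
\end{lemma}
\begin{proof}
Let $\theta=8\eps\le1$ and $\Psi_t=\sum_ie^{\theta(S_i(t)-\eps t)}$. Then $\Psi_0=m$ and $e^{\theta h}=\sqrt m$. Suppose that the sequence does not stop at time $t$, and that $\Psi_t\ge m$. The unpaired machines have distinct integer scores, so their contribution $Z$ to $\Psi_t$ satisfies
\[
Z\le\frac{\sqrt m}{1-e^{-\theta}}\le\frac{2\sqrt m}{\theta}\le\frac m2\le\frac{\Psi_t}2 .
\]
Using $\cosh\theta\ge1+\theta^2/2$ and $1+\theta^2/4\ge e^{\theta^2/5}$, we get
\[
\Psi_{t+1}=e^{-\theta\eps}\bigl((\Psi_t-Z)\cosh\theta+Z\bigr)\ge e^{-\theta^2/8}\Bigl(1+\frac{\theta^2}4\Bigr)\Psi_t\ge e^{\theta^2/16}\,\Psi_t .
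\]
So at every time $t$ at which the sequence continues, $me^{\theta^2t/16}\le\Psi_t\le m^{3/2}$. This gives $t\le(\ln m)/(8\eps^2)\le\sqrt m\,(\ln m)/8<m$.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $\eps\le1/8$ and $m\ge\eps^{-4}$, and let $c=\lfloor(\ln m)/(32\eps^2)\rfloor$. Consider any randomized online algorithm with speed $1+\eps$ that fixes each job's machine on arrival. There is an input with at most $2m^2$ jobs on which its expected cost is infinite, while some benchmark has $\sum_jg_j(cF_j^*)=0$.
\end{theorem}
\begin{proof}
First let the algorithm be deterministic. If it ever refuses a job, or assigns a job to a machine on which it cannot run, we end the input there. Otherwise let the sequence stop at time $t$ because of machine $i$. The unfinished work on this machine is at least $S_i(t)+t-(1+\eps)t>h$, and the benchmark has no unfinished work.

Now release $c^2$ jobs of size $1/c$ that can run only on machine $i$, at times $t,\ t+1/c,\ t+2/c,\dots$. The benchmark runs each one on arrival. For the algorithm's cost to be finite, machine $i$ must finish the old and the new jobs by time $t+c+1$. This is more than $h+c$ units of work, but the machine can do only
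\[
(1+\eps)(c+1)\le c+\eps c+2\le c+h/2+2\le c+h .
\]
The number of jobs is at most $mt+c^2\le2m^2$.

Over all deterministic algorithms, the construction produces finitely many inputs. If a randomized algorithm had finite expected cost on all of them, then some fixing of its random bits would have finite cost on all of them, which is impossible.
\end{proof}

These inputs satisfy the hypothesis of Theorem~\ref{thm:main} with $N=2m^2$, for every $\delta$. Hence the optimal stretch is $\Theta(\log N/\eps^2)$ whenever $\eps\le1/8$ and $N\ge\eps^{-9}$. In this range, anonymous prices are within a constant factor of the best prompt algorithm that knows the types.

\section{Pricing Due Dates for Weighted Flow Time}\label{sec:flow}

Now let $g_j(x)=w_jx$. Suppose that the designer knows $d>0$ and $D\ge1$ such that $d\le w_j/p_{ij}\le Dd$ whenever $p_{ij}$ is finite. For weights in $[1,W]$ and finite processing times in $[1,P]$, we can take $D=PW$. We use the menu of Section~\ref{sec:prices} with $\kappa\le1$ and
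\[
\lambda_M=dM,\qquad u(x)=\eta x,\qquad \eta=2\ln(9D).
\]
Then $\varphi$ is convex, and $\varphi(1/4)=(3\sqrt D-1)^2\ge4D$.

With linear costs, the loads stay low for a local reason: a job would rather wait longer than pay a very high price.

\begin{lemma}\label{lem:half}
No load ever exceeds $1/2$.
\end{lemma}
\begin{proof}
Suppose that job $j$ buys $p=p_{ij}$ units on machine $i$ with lead time $L$, and let $M\ge L$. The same work is also offered with lead time $2M$, at a price that is lower by at least $\pi_M(i,p)$. The delay cost of that entry is $2w_jM$, so in particular
\begin{equation}\label{eq:cap}
\pi_M(i,p)\le4w_jM\le4D\,p\lambda_M .
\end{equation}
Let $\bar x$ be the average of the loads of $Q_{i,M}$ just before and just after the purchase. By convexity, $\pi_M(i,p)\ge p\lambda_M\varphi(\bar x)$. Hence $\bar x\le1/4$, and the new load is at most $2\bar x\le1/2$.
\end{proof}

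We can also save almost a factor $1/\eps$ over Lemma~\ref{lem:offer}. For a few levels, the multiplicative error in Lemma~\ref{lem:slow} will be more than the revenue can absorb. If such a level is cheap, the error is small in absolute terms. If it is expensive, the job can skip it. Let $K=\lceil\log_2(1/\gamma)\rceil$.

\begin{lemma}\label{lem:linear}
Suppose that $F_j^*<\infty$ and that all loads seen by job $j$ are at most $1/2$. Fix a machine $i$ with $p=p_{ij}<\infty$, a time $t\in[r_j,r_j+F_j^*]$, and a number $w\ge dp$. Let $H=\eta(p+\sigma F_j^*)/\kappa$. Then the job is offered $p$ units on machine $i$ with a lead time $L\ge F_j^*$ such that
\[
wL+\pi(i,p,L)\ \le\ \sigma\,p\,\beta_i(t)+(16+13K)\,wH .
\]
\end{lemma}
\begin{proof}
Write $\pi_M=\pi_M(i,p)$ and $\beta_M=\beta_{i,M}(t)$. We consider only levels $M\ge6H$, all of which exceed $F_j^*$. For these, $p/(\kappa M)\le1/(6\eta)<1/4$. So they are all offered as lead times, and Lemma~\ref{lem:slow} applies with $x_0=3/4$ and $a_M=H/M\le1/6$. Note that $p\lambda_Ma_M=dpH\le wH$.

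Call $M$ \emph{far} if $M\ge6H/\gamma$. For a far level take $b=\gamma/6\ge a_M$. Since $e^{\gamma/2}\le\sigma\le2$,
\begin{equation}\label{eq:far}
\pi_M\le\sigma p\beta_M+2wH\cdot\frac{a_M}{b}.
\end{equation}
The ratios $a_M/b$ sum to at most $2$ over the far levels.

Call $M$ \emph{near} if $6H\le M<6H/\gamma$. There are at most $K$ near levels. For a near level take $b=a_M$. Since $e^{-3a_M}\ge1-3a_M$,
\begin{equation}\label{eq:near}
(1-3a_M)\,\pi_M\le p\beta_M+wH .
\end{equation}
A near level is \emph{expensive} if $\pi_M>4wM$. For any other near level $3a_M\pi_M\le12wH$, and so
\begin{equation}\label{eq:cheap}
\pi_M\le p\beta_M+13wH .
\end{equation}
We choose $L$ as follows.
\begin{itemize}
\item If no level is expensive, let $L$ be the smallest level that is at least $6H$. Then $wL\le12wH$.
\item Otherwise, let $M'$ be the largest expensive level and let $L=2M'$. By~\eqref{eq:near}, $wL<\pi_{M'}/2\le p\beta_{M'}+wH$.
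\end{itemize}
In both cases every level $M\ge L$ satisfies~\eqref{eq:far} or~\eqref{eq:cheap}. Add these inequalities to the bound on $wL$. Each $p\beta_M$ appears at most once, with coefficient at most $\sigma$, and the other terms sum to at most $(12+4+13K)wH$.
\end{proof}

\begin{theorem}\label{thm:flow}
With $\gamma=\kappa=\eps/3$, this menu uses speed $1+\eps$, and its competitive ratio for weighted flow time on unrelated machines is $O\bigl(\log(2D)\log(2/\eps)/\eps\bigr)$.
\end{theorem}
\begin{proof}
A benchmark of finite cost serves all jobs. Job $j$ buys a best entry. So by Lemmas~\ref{lem:half} and~\ref{lem:linear}, with $w=w_j$, the bound of Lemma~\ref{lem:linear} holds for $w_jF_j+\Pi_j$, for every admissible pair $(i,t)$. Average it over $\mu_j$. By~\eqref{eq:mu} we have $\E[H]\le3\eta F_j^*/\kappa$, and hence
\[
w_jF_j+\Pi_j\ \le\ \sigma B_j+\frac{3\eta(16+13K)}{\kappa}\,w_jF_j^* .
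\]
Sum over $j$. By Lemma~\ref{lem:revenue}, $\sigma\sum_jB_j\le\sum_j\Pi_j$, so the payments cancel. The competitive ratio is at most $3\eta(16+13K)/\kappa$.
\end{proof}

\begin{remark}
Our model lets a job buy only on arrival. Prices fall with time, so a job that could postpone its purchase might gain by doing so. Theorems~\ref{thm:main} and~\ref{thm:flow} still hold, with the postponement counted in $F_j$, provided that each job buys a best entry when it does buy, and ends up no worse off than with its best entry at time $r_j$. Indeed, Lemmas~\ref{lem:feasible} and~\ref{lem:half} concern only the time of purchase, and the other uses of rationality compare the job's total cost with an entry offered at time $r_j$. The induction in Theorem~\ref{thm:main} is then on the number of purchases.
\end{remark}

\section{Lower Bound on the Competitive Ratio for Weighted Flow Time}\label{sec:lbflow}

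Lower bounds for quoting due dates go back to~\cite{BCP}. For completeness we prove the form in Table~\ref{tab:results}, for randomized algorithms. The input starts with the doubling weights of~\cite{EFFT} and continues with a stream of urgent jobs.

\begin{theorem}\label{thm:lbflow}
There is a constant $C$ such that the following holds for $D\ge(2/\eps)^C$. On one machine of speed $1+\eps$, every randomized online algorithm that fixes due dates on arrival has competitive ratio $\Omega(\log D/\eps)$ for weighted flow time.
\end{theorem}
\begin{proof}
Let $h=\lfloor(\log_2D)/9\rfloor$, $k=8h$, $T=\lfloor h/\eps\rfloor$ and $\xi=1/(2T^2)$. For large enough $C$ we have $h\ge1$ and $T+k\le2^h$. The input is as follows.
\Frame{
\begin{itemize}
\item At time $0$, release unit jobs $1,\dots,k$, where job $j$ has weight $2^j$.
\item At times $h,\ h+\xi,\ \dots,\ h+T-\xi$, release a \emph{stream job} of size $\xi$ and weight $2^k/T$.
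\end{itemize}
}
The densities lie in $[2,\,2^{k+1}T]$, a range of ratio at most $2^{9h}\le D$. Suppose that the competitive ratio is at most $T/8$.

For $j\le k$, the first $j$ jobs alone have optimal cost below $4\cdot2^j$. The due date of job $j$ does not depend on later jobs, so $\E[F_j]\le T/2$. By Markov's inequality, the expected number of unit jobs that are due by time $T$ is at least $k/2=4h$.

By time $h+T$ the machine does at most $(1+\eps)(h+T)\le T+3h$ units of work. The stream has total work $T$, so its unfinished work $Y$ at that time satisfies $\E[Y]\ge h\ge1$. At least $Y/\xi$ stream jobs are then unfinished, and they have waited for distinct positive multiples of $\xi$. The expected cost is therefore at least
\[
\frac{2^k}{T}\cdot\frac{\E[Y^2]}{2\xi}\ \ge\ 2^kT .
\]

The benchmark first runs the $h$ heaviest unit jobs, heaviest first, at cost below $4\cdot2^k$. It runs the stream jobs on arrival, at cost $2^k$. It then runs the other unit jobs, at cost below $2^{k-h+1}(T+k)\le2\cdot2^k$. So the ratio exceeds $T/7$, a contradiction.
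\end{proof}

Taking $\eps=2D^{-1/C}$ shows that some extra speed is necessary: at unit speed the competitive ratio is $D^{\Omega(1)}$. We do not know whether the factor $\log(2/\eps)$ in Theorem~\ref{thm:flow} is necessary.

\appendix

\section{Menus of Intervals for Completion Times}\label{app:intervals}

Here we use the kind of menu studied in~\cite{EFFT}. Machines have unit speed and do not preempt. An entry is a time interval on a machine, starting no earlier than $r_j$, together with a price. The job starts at the beginning of its interval, and its cost is $g_j(C_j)$ plus the price. The benchmark may still preempt and migrate, and its completion times are $C_j^*$.

\Frame{
\begin{itemize}
\item Use the counters and prices of Section~\ref{sec:menu} with $\gamma=\kappa=1$, but never let the counters fall.
\item Show job $j$ only the entries with $L\ge r_j$.
\item Present the entry for $p$ units on machine $i$ at level $L$ as the earliest unsold interval of length $p$ inside $[L,2L]$ on that machine.
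\end{itemize}
}

The sold part of $[L,2L]$ is a prefix of length at most $Q_{i,L}$, and the entry is offered only if $Q_{i,L}+p<L$. So the interval exists, and it ends by time $2L$.

\begin{theorem}\label{thm:intervals}
On unrelated machines, this menu has the following guarantees.
\begin{enumerate}
\item[(a)] With the coefficients and the linear tariff of Section~\ref{sec:analysis}, and $c=96\ln(4000N)$, we have $\sum_jg_j(C_j)\le\sum_jg_j(2cC_j^*)+\delta n$ whenever the right hand side is at most $\delta N$.
\item[(b)] With the coefficients and the tariff of Section~\ref{sec:flow}, the competitive ratio for weighted completion time is at most $192\ln(9D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The prices are those of a run in which all purchases are made at time $0$ and the counters drain afterwards. The benchmark remains valid if all release times are changed to $0$, and then $F_j^*=C_j^*$. Lemmas~\ref{lem:revenue}--\ref{lem:low} and~\ref{lem:linear} apply to this run, since they assume nothing about how jobs choose. The entries found in Lemmas~\ref{lem:offer} and~\ref{lem:linear} have $L\ge C_j^*\ge r_j$, so they are shown to job $j$. Their delay cost is at most $g_j(2L)$.

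For (a), inequality~\eqref{eq:rational} therefore holds with $g_j(C_j)$ on the left and $g_j(2cC_j^*)$ on the right. The induction in Theorem~\ref{thm:main} is otherwise unchanged.

For (b), an entry of level $2M$ has delay cost at most $4w_jM$. So~\eqref{eq:cap} still holds, and with it Lemma~\ref{lem:half}. Apply Lemma~\ref{lem:linear} with $w=2w_j$ and $K=0$, and sum as in Theorem~\ref{thm:flow}. The ratio is at most $2\cdot3\cdot16\,\eta=192\ln(9D)$.
\end{proof}

\section{A Lower Bound for Reserved Processing Slots}\label{app:slots}

\begin{theorem}\label{thm:slots}
Let $s\ge1$ and $D\ge2^{4s}$. Consider a randomized online algorithm for one machine of speed $s$ that fixes, on each job's arrival, the set of times at which the job will run. Its competitive ratio for weighted flow time is $\Omega(D^{1/(4s)}/s)$.
\end{theorem}
\begin{proof}
Let $q=\lfloor D^{1/(4s)}\rfloor\ge2$ and $k=\lfloor2s\rfloor+1$. We build the input in phases. Phase $\ell$ starts with an interval $I_\ell$ of length $q^{1-\ell}$, where $I_1=[0,1]$. All jobs from earlier phases are released by the beginning of $I_\ell$, and the expected fraction of $I_\ell$ reserved for them is at least $(\ell-1)/(2s)$.

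Split $I_\ell$ into $q$ equal blocks. At the beginning of each block, release a job of size $p=q^{-\ell}$ and weight $1/p$. Let $Y$ be the work of these $q$ jobs that is unfinished at the end of $I_\ell$.
\begin{itemize}
\item If $\E[Y]\ge qp/2$, end the input. At least $Y/p$ jobs are unfinished at the end of $I_\ell$, and they have waited for distinct positive multiples of $p$. So the expected cost is at least $\E[Y^2]/(2p^2)\ge q^2/8$.
\item Otherwise, the new jobs reserve an expected fraction of more than $1/(2s)$ of $I_\ell$. So in some block, the expected reserved fraction is at least $\ell/(2s)$. Jobs of later blocks cannot use this block, and they do not affect earlier decisions. Delete them from the input, and let this block be $I_{\ell+1}$.
\end{itemize}
The construction uses only expectations, so the adversary is oblivious. Since $k/(2s)>1$, the input ends in some phase $\ell\le k$. The densities lie in a range of ratio $q^{2(k-1)}\le D$.

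The benchmark runs each job in its own block, at cost $1$, except for the last job of each phase $\ell'<\ell$. It runs these exceptional jobs after $I_\ell$, smallest first. The one from phase $\ell'$ is released at the beginning of $I_{\ell'+1}\supseteq I_\ell$, so its flow time is at most $q^{-\ell'}+\sum_{a\ge\ell'}q^{-a}\le3q^{-\ell'}$, and its cost is at most $3$. The total cost is at most $k(q+2)\le2kq$, so the ratio is at least $q/(16k)$.
\end{proof}

\end{document}
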